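\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\of}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\title[Calabi--Yau manifolds with prescribed numbers of moduli]{Calabi--Yau manifolds with prescribed numbers of K\"ahler and complex moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for all integers $a\geq 1$ and $b\geq 0$ there is a Calabi--Yau manifold with finite fundamental group, of some dimension $n$, with $h^{1,1}=a$ and $h^{n-1,1}=b$. In particular there are rigid Calabi--Yau manifolds with Picard number one. Calabi--Yau means here that the canonical bundle is trivial and that $h^{p,0}=0$ for $0<p<n$; our examples have large dimension and are not simply connected. We start from an even dimensional Calabi--Yau manifold $X$ and a finite $2$-group $H$ of automorphisms with a central fixed point free involution, and we construct a Calabi--Yau manifold, covered by a power of $X$, which has only the $H$-invariant moduli of $X$. We then count these moduli for a double cover of $\PP^1\times\PP^1$ and for intersections of diagonal quadrics.
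\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}

The two basic invariants of a Calabi--Yau manifold $Y$ of dimension $n\geq 3$ are the Hodge numbers $h^{1,1}(Y)$ and $h^{n-1,1}(Y)$. The first one is the Picard number and the dimension of the K\"ahler cone, the second one is the dimension of the space of complex deformations, and mirror symmetry exchanges them. Since $Y$ is K\"ahler, $h^{1,1}(Y)\geq 1$. In this paper we show that, when the dimension is allowed to vary, there is no other restriction: every pair $(a,b)$ with $a\geq 1$ and $b\geq 0$ occurs. This solves, for these two numbers, the Calabi--Yau version of the construction problem for Hodge numbers, for which we refer to \cite{Schreieder}. We adopt the definition of Calabi--Yau manifold which asks for a trivial canonical bundle and for the vanishing of $h^{p,0}$ in all intermediate degrees, and which allows a fundamental group.

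Small pairs are notoriously hard to realize, and they have been looked for systematically in dimension three; a list is given in \cite{CCM}. The extreme cases are the threefolds with Hodge pair $(1,1)$ of Braun \cite{Braun} and the threefold with Hodge pair $(2,0)$ of Freitag and Salvati Manni \cite{FS}, \cite{Freitag}. We know of no example in the literature, in any dimension $n\geq 3$, with the smallest possible pair $(1,0)$, that is, of a rigid Calabi--Yau manifold with Picard number one. Rigid Calabi--Yau manifolds of higher dimension are constructed in \cite{CH} by resolving quotients of products, but a projective resolution of a singular variety has Picard number at least two. Free quotients of products are a source of rigid manifolds of Kodaira dimension zero, see \cite{BC} and \cite{BG}, but as long as the group acts diagonally each factor contributes to the Picard number. So we use free actions which permute the factors transitively. The difficulty is that the stabilizer of a factor must act on it through a large group, most of whose elements have fixed points, while the whole group must act freely and must also be large enough to kill all the intermediate holomorphic forms.

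In Section \ref{sec: preliminaries} we reduce the problem to the construction of higher dimensional analogues of Enriques surfaces (Proposition \ref{prop: quaternion}). Manifolds of this kind are studied in \cite{OS} and \cite{BNWS}, and their products are used in \cite{Krug} to obtain manifolds with trivial canonical bundle and few holomorphic forms.

Section \ref{sec: groups} contains the group theory. We work with groups which act simply transitively by affine maps on a vector space over $\F$. These are special cases of the braces of Rump \cite{Rump}, and they come from the study of the Yang--Baxter equation \cite{ESS}. From this theory we borrow the groups attached to nilpotent algebras, the wreath product (see \cite{CJR}), and the relation between braces with one generator and transitive actions (see \cite{SS}). The statement we need is Proposition \ref{prop: large stabilizer}: the stabilizer of a generator can involve any given finite $2$-group.

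In Section \ref{sec: quotients} we consider an even dimensional Calabi--Yau manifold $X$ and a finite $2$-group $H\subset\Aut(X)$ whose centre contains a fixed point free involution. Nothing is assumed on the fixed loci of the other elements. We construct a free quotient of a power of $X$ which has no holomorphic forms of positive degree and whose numbers of moduli are those of the pair $(X,H)$, see Theorem \ref{thm: quotient}.

In Section \ref{sec: special cases} we find, for every $b\geq 0$, a pair $(X,H)$ with one K\"ahler modulus and $b$ complex moduli. For $b\leq 3$ we use a single K3 surface (Proposition \ref{prop: K3}) and for $b\geq 4$ we use intersections of diagonal quadrics (Proposition \ref{prop: quadrics} and Corollary \ref{cor: all b}).

The main result, Theorem \ref{thm: main}, is deduced in Section \ref{sec: main}, and the rigid case is Corollary \ref{cor: rigid}. Our manifolds have finite fundamental group, but their universal covers are products and their dimension is very large. The existence of a rigid Calabi--Yau manifold with Picard number one which is simply connected, or which has dimension three, is not decided here.

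\section{Preliminaries}\label{sec: preliminaries}

All manifolds are complex, projective, connected and of positive dimension.

\begin{defi}
A manifold $Y$ of dimension $n\geq 2$ is a Calabi--Yau manifold if
\begin{itemize}
\item $K_Y\simeq\of_Y$, and
\item $h^{p,0}(Y)=0$ for $0<p<n$.
\end{itemize}
\end{defi}

\begin{defi}
A manifold $Z$ is of Enriques type if
\begin{itemize}
\item $K_Z^{\otimes 2}\simeq\of_Z$, and
\item $h^{p,0}(Z)=0$ for all $p>0$.
\end{itemize}
\end{defi}

\begin{defi}
If a finite group $H$ acts on a manifold $X$, we put
$$\mu(X,H):=\left(\dim H^2(X,\C)^H,\ \dim H^1(X,T_X)^H\right).$$
We write $\mu(X)$ when $H$ is trivial.
\end{defi}

If $H$ acts freely, then $\mu(X/H)=\mu(X,H)$. If $Y$ is a Calabi--Yau manifold of dimension $n\geq 3$, then $H^2(Y,\C)=H^{1,1}(Y)$ and $T_Y\simeq\Omega_Y^{n-1}$, hence
$$\mu(Y)=\left(h^{1,1}(Y),h^{n-1,1}(Y)\right).$$
By the K\"unneth formula a product of two manifolds of Enriques type is of Enriques type, and
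\begin{equation}\label{eq: additive}
\mu(Z_1\times Z_2)=\mu(Z_1)+\mu(Z_2).
\end{equation}

For a finite set $I$, the wreath product $\Aut(X)^I\rtimes\mathfrak{S}_I$ acts on $X^I$. All the actions on $X^I$ in this paper factor through this group. In particular the stabilizer of $i\in I$ acts on the $i$-th factor.

\begin{lemma}\label{lemma: Kunneth}
Let $X$ be a Calabi--Yau manifold of even dimension and let $G$ be a finite group acting freely on $X^I$. Then:
\begin{enumerate}
\item $\sum_{p\geq 0}h^{p,0}(X^I/G)=2^{|I|}/|G|$;
\item if $G$ is transitive on $I$ and $\Gamma\subset\Aut(X)$ is the image of the stabilizer of a factor, then $\mu(X^I/G)=\mu(X,\Gamma)$.
\end{enumerate}
\end{lemma}

\proof
The manifold $X^I$ has holomorphic forms only in even degree, so the same holds for its quotient. Hence the sum in (1) is $\chi(\of_{X^I/G})=\chi(\of_X)^{|I|}/|G|$, and $\chi(\of_X)=2$.

Since $H^1(X,\C)=0$ and $H^1(X,\of_X)=0$, the K\"unneth formula gives
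$$H^2(X^I,\C)=\bigoplus_{i\in I}H^2(X,\C),\qquad H^1(X^I,T_{X^I})=\bigoplus_{i\in I}H^1(X,T_X).$$
The group $G$ permutes the summands as it permutes $I$. So both representations are induced from the stabilizer of a factor, and (2) follows by Frobenius reciprocity.
\endproof

We will also use the following observation: if $X$ has even dimension and $\Omega$ is a volume form on $X$, then the product of the pull-backs of $\Omega$ is a volume form on $X^I$ which is invariant under $\mathfrak{S}_I$.

\begin{proposition}\label{prop: quaternion}
Let $Z$ be a manifold of Enriques type of dimension $n$ and let $\widetilde{Z}\ra Z$ be the \'etale double cover defined by $K_Z$. The quaternion group $Q_8$ acts freely on $\widetilde{Z}^4$ in such a way that $Y:=\widetilde{Z}^4/Q_8$ is a Calabi--Yau manifold with $\mu(Y)=\mu(Z)$.
\end{proposition}

\proof
Since $h^{n,0}(Z)=0$, the bundle $K_Z$ is not trivial and $\widetilde{Z}$ is connected. Its canonical bundle is trivial and, by Serre duality,
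$$h^p(\of_{\widetilde{Z}})=h^p(\of_Z)+h^p(K_Z)=h^p(\of_Z)+h^{n-p}(\of_Z).$$
Thus $1+(-1)^n=\chi(\of_{\widetilde{Z}})=2\chi(\of_Z)=2$. So $n$ is even and $\widetilde{Z}$ is a Calabi--Yau manifold. The covering involution $\iota$ changes the sign of its volume form.

The group $Q_8$ acts on the quaternions by left multiplication, and in the basis $1,\mathbf{i},\mathbf{j},\mathbf{k}$ it acts by signed permutations. Replacing each sign $-1$ by $\iota$ we obtain an action on $\widetilde{Z}^4$, given by
$$\mathbf{i}(z_1,z_2,z_3,z_4)=(\iota z_2,z_1,\iota z_4,z_3),\qquad \mathbf{j}(z_1,z_2,z_3,z_4)=(\iota z_3,z_4,z_1,\iota z_2).$$
The only involution of $Q_8$ acts as $(\iota,\iota,\iota,\iota)$, so the action is free. Each of the two generators contains $\iota$ twice, so it preserves the volume form and $K_Y$ is trivial. By Lemma \ref{lemma: Kunneth} we have $\sum_p h^{p,0}(Y)=16/8=2$, hence $Y$ is a Calabi--Yau manifold. Finally, $Q_8$ is transitive on the factors and the stabilizer of a factor acts on it as $\langle\iota\rangle$. Therefore $\mu(Y)=\mu(\widetilde{Z},\langle\iota\rangle)=\mu(Z)$.
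\endproof

\section{Simply transitive affine actions of $2$-groups}\label{sec: groups}

By Lemma \ref{lemma: Kunneth}, a free quotient $X^I/G$ has no holomorphic forms of positive degree exactly when $|G|=2^{|I|}$. We will obtain groups of this order from simply transitive actions on $\F^I$. We begin with the terminology and with two elementary facts.

\begin{defi}
An affine group is a triple $(U,A,\pi)$, where $U$ is a finite group, $A$ is a representation of $U$ over $\F$ and $\pi:U\ra A$ is a bijection such that
$$\pi(uu')=\pi(u)+u\pi(u')\quad\mbox{for all }u,u'\in U.$$
A subgroup $U'\subset U$ is flat if $\pi(U')$ is a linear subspace of $A$. A vector $\xi\in A$ is a generator if its orbit $U\xi$ spans $A$.
\end{defi}

Since $\pi$ is injective, an intersection of flat subgroups is flat. If $U'$ is flat, the identity $u\pi(u')=\pi(uu')-\pi(u)$ shows that $\pi(U')$ is stable under $U'$, so $(U',\pi(U'),\pi)$ is again an affine group.

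\begin{lemma}\label{lemma: generated}
Let $(\widetilde{U},\widetilde{A},\pi)$ be an affine group, let $\xi\in\widetilde{A}$ and let $U$ be the smallest flat subgroup such that $\xi\in\pi(U)$. Then $\xi$ is a generator of $(U,\pi(U),\pi)$.
\end{lemma}

\proof
Let $A'\subset\pi(U)$ be the span of $U\xi$. It is stable under $U$, so $\pi^{-1}(A')$ is closed under products. It is therefore a flat subgroup of $U$, and by minimality it is equal to $U$.
\endproof

Let $J$ be a finite nilpotent associative $\F$-algebra. Then $1+J$ is a group, it acts on $J$ by left multiplication, and $\pi(1+z)=z$ makes $(1+J,J,\pi)$ an affine group.

\begin{lemma}\label{lemma: nilpotent}
If $1+J'$ is a flat subgroup of $1+J$ and $J'+J^2=J$, then $J'=J$.
\end{lemma}

\proof
Since $(1+z)(1+z')=1+z+z'+zz'$, the subspace $J'$ is closed under products. From $J=J'+J^2$ we get $J^s\subset J'+J^{s+1}$ for all $s\geq 1$, and $J^s=0$ for $s$ large.
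\endproof

\begin{proposition}\label{prop: large stabilizer}
Let $E$ be a non trivial finite $2$-group. There exist an affine group $(U,A,\pi)$, a generator $\xi\in A$ and a subgroup $\widehat{\Sigma}\subset U$ which fixes $\xi$ and admits a surjective homomorphism onto $E$. The index of $\widehat{\Sigma}$ in $U$ can be taken arbitrarily large.
\end{proposition}

\proof
Let $J$ be the augmentation ideal of the group algebra $\F[E]$. It is nilpotent, because $E$ is a $2$-group, and $E$ is a subgroup of $B:=1+J$. Put $d:=\dim J$ and choose any $N$ such that $2^{N-1}>d^3+d^2+d$. Let $\m$ be the ideal generated by $t$ in $\F[t]/(t^{N+1})$ and let $C:=1+\m$, which is an abelian group of order $2^N$.

The group $C$ acts on functions defined on $C$ by $(\gamma z)(c)=z(\gamma^{-1}c)$. We consider
$$\widetilde{U}:=B^C\rtimes C,\qquad \widetilde{A}:=J^C\oplus\m,$$
with the action and the bijection given by
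$$(\beta,\gamma)(z,a)=(\beta\cdot\gamma z,\ \gamma a),\qquad \pi(\beta,\gamma)=(\beta-1,\ \gamma-1),$$
where the dot is the pointwise product. This is an affine group, since $(\beta,\gamma)(\beta',\gamma')=(\beta\cdot\gamma\beta',\gamma\gamma')$ and
$$\beta\cdot\gamma\beta'-1=(\beta-1)+\beta\cdot\gamma(\beta'-1),\qquad \gamma\gamma'-1=(\gamma-1)+\gamma(\gamma'-1).$$
Choose a subset $R\subset C$ with $d$ elements and a function $y\in J^C$ which vanishes outside $R$ and whose values on $R$ form a basis of $J$. We put
$$\xi:=(y,t),$$
we let $U$ be the smallest flat subgroup of $\widetilde{U}$ such that $\xi\in\pi(U)$, and we put $A:=\pi(U)$. By Lemma \ref{lemma: generated}, $\xi$ is a generator.

The image of $U$ in $C$ is a flat subgroup which contains $1+t$, so it is $C$ by Lemma \ref{lemma: nilpotent}. For each $\gamma\in C$ we can thus choose an element $u_\gamma=(\beta_\gamma,\gamma)\in U$. The vector
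$$u_\gamma\xi=(\beta_\gamma\cdot\gamma y,\ \gamma t)$$
belongs to $A$, and its first component vanishes outside $\gamma R$.

Let $\Sigma_1$ be the set of the elements $(\beta,1)\in U$ such that $\beta(c)=1$ for all $c\in R$. It is a flat subgroup and it fixes $\xi$. Since $d^3<2^N$, we can choose $j\in C$ outside $RR^{-1}R$. We claim that the homomorphism
$$\Sigma_1\ra B,\qquad (\beta,1)\mapsto\beta(j),$$
is surjective. Its image is a flat subgroup $1+J'$. By Lemma \ref{lemma: nilpotent} it suffices to show that $y(c)\in J'+J^2$ for every $c\in R$.

Let $F:=RR^{-1}\cup jR^{-1}$. It has at most $d^2+d$ elements, that is, less than half of the elements of $C$. The vectors $\gamma t$ with $\gamma\in C\setminus F$ span $\m$. Indeed, let $\ell$ be a linear form on $\m$ which vanishes on them. The affine function $a\mapsto\ell((1+a)t)$ vanishes at more than half of the points of $\m$, hence identically. So $\ell$ vanishes on $t$ and on $\m t$, and $\ell=0$.

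Now let $c\in R$ and $\gamma_0:=jc^{-1}$. By the choice of $j$ we have $\gamma_0\notin RR^{-1}$. Write $\gamma_0t=\gamma_1t+\dots+\gamma_st$ with $\gamma_1,\dots,\gamma_s\in C\setminus F$. Then
$$u_{\gamma_0}\xi+u_{\gamma_1}\xi+\dots+u_{\gamma_s}\xi=(z,0)\in A$$
for some $z\in J^C$, so $(1+z,1)\in U$. None of $\gamma_0,\dots,\gamma_s$ lies in $RR^{-1}$, so the sets $\gamma_0R,\dots,\gamma_sR$ are disjoint from $R$. Hence $z$ vanishes on $R$ and $(1+z,1)\in\Sigma_1$. None of $\gamma_1,\dots,\gamma_s$ lies in $jR^{-1}$, so only the first summand contributes to $z(j)$. Therefore
$$z(j)=\beta_{\gamma_0}(j)\,y(c)\equiv y(c)\pmod{J^2}.$$
Since $z(j)\in J'$, the claim is proved.

We define $\widehat{\Sigma}\subset\Sigma_1$ to be the inverse image of $E\subset B$. It is contained in the kernel of the surjection $U\ra C$, so its index is at least $2^N$.
\endproof

The next lemma is a standard application of wreath products. It will allow us to ignore the fixed points of all the automorphisms but one.

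\begin{lemma}\label{lemma: involutions}
For every finite $2$-group $H$ there exist a finite $2$-group $H'$ and a surjective homomorphism $\eta:H'\ra H$ whose kernel contains all the involutions of $H'$.
\end{lemma}

\proof
Let $h\in H$ be an involution and let $K:=H/\langle h\rangle$ be the set of left cosets. Choose representatives of the cosets, including $1$. Left multiplication then embeds $H$ in $(\Z/2\Z)^K\rtimes\mathfrak{S}_K$. The element $h$ fixes the trivial coset and its coordinate at this coset is not zero. Let $H_h$ be the inverse image of $H$ in $(\Z/4\Z)^K\rtimes\mathfrak{S}_K$. It is a $2$-group which surjects onto $H$. A lift of $h$ to $H_h$ fixes the trivial coset and its coordinate there generates $\Z/4\Z$, so it is not an involution. We take for $H'$ the fibre product over $H$ of the groups $H_h$, where $h$ runs over the involutions of $H$.
\endproof

\section{Quotients of powers of a Calabi--Yau manifold by $2$-groups}\label{sec: quotients}

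\begin{defi}
A pair $(X,H)$ is admissible if $X$ is a Calabi--Yau manifold of even dimension and $H\subset\Aut(X)$ is a finite $2$-group whose centre contains an involution $\iota$ without fixed points.
\end{defi}

Throughout this section $(X,H)$ is an admissible pair. We define a group $G$ acting on a power of $X$ and prove that the action is free (Section \ref{subsec: action}), and then we determine the invariants of the quotient (Section \ref{subsec: invariants}).

\subsection{The free action}\label{subsec: action}

Let $\eta:H'\ra H$ be as in Lemma \ref{lemma: involutions}. We apply Proposition \ref{prop: large stabilizer} to $E:=H'\times H$; the second factor is there to control the canonical bundle. We obtain $(U,A,\pi)$, a generator $\xi$, a subgroup $\widehat{\Sigma}$ fixing $\xi$ and a surjection $(\psi_1,\psi_2):\widehat{\Sigma}\ra H'\times H$. We put
$$\varphi:=\eta\circ\psi_1:\widehat{\Sigma}\ra H,\qquad \Sigma:=\ker\psi_2,\qquad I:=U/\Sigma.$$
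By construction:
\begin{itemize}
\item $\varphi(\Sigma)=H$;
\item $\varphi(\sigma)=1$ for every $\sigma\in\Sigma$ such that $\sigma^2=1$;
\item $\Sigma$ has index $|H|$ in $\widehat{\Sigma}$, and each coset has a representative in $\ker\varphi$.
\end{itemize}

Let $(e_i)_{i\in I}$ be the basis of the permutation representation $\F^I$. Since $\xi$ is a generator and is fixed by $\Sigma$, there is a surjective $U$-equivariant linear map
$$p:\F^I\ra A,\qquad p(e_{w\Sigma})=w\xi.$$
We define
$$G:=\{(v,u)\in\F^I\rtimes U\ |\ p(v)=\pi(u)\}.$$
This is a subgroup, because $(v,u)(v',u')=(v+uv',uu')$ and $\pi(uu')=\pi(u)+u\pi(u')$. Since $p$ is surjective, $G$ surjects onto $U$, so it is transitive on $I$. Since $\pi$ is bijective, the map $(v,u)\mapsto v$ is a bijection from $G$ to $\F^I$. Hence
\begin{equation}\label{eq: order}
|G|=2^{|I|},
\end{equation}
and the affine action of $G$ on $\F^I$, in which $(v,u)$ sends $v'$ to $v+uv'$, is simply transitive.

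We now consider the set of the functions $f:U\ra X$ such that
$$f(w\sigma)=\varphi(\sigma)^{-1}f(w)\quad\mbox{for all }w\in U,\ \sigma\in\Sigma.$$
A choice of representatives $(w_i)_{i\in I}$ of the cosets identifies it with $X^I$, by $f\mapsto(f(w_i))_{i\in I}$. Since $\iota$ is central in $H$, the formula
\begin{equation}\label{eq: action}
\left((v,u)f\right)(w):=\iota^{v(w\Sigma)}f(u^{-1}w)
\end{equation}
defines an action of $\F^I\rtimes U$ on $X^I$. Explicitly, $v\in\F^I$ acts as $\iota$ on the factors in its support. If $u\in U$ and we write
\begin{equation}\label{eq: sigma}
uw_i=w_{ui}\,\sigma_i(u),\qquad\sigma_i(u)\in\Sigma,
\end{equation}
then $u$ maps the factor indexed by $i$ to the factor indexed by $ui$ through the automorphism $\varphi(\sigma_i(u))$.

\begin{proposition}\label{prop: free}
The group $G$ acts freely on $X^I$, and the image in $\Aut(X)$ of the stabilizer of a factor is $H$.
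\end{proposition}

\proof
Since $G$ is a $2$-group, it suffices to show that an involution $g=(v,u)\in G$ has no fixed points. We have $u^2=1$ and $uv=v$.

Suppose that $v$ vanishes at all the points of $I$ fixed by $u$. Choose one point in each orbit of $u$ of length two, and let $v'$ be equal to $v$ at the chosen points and to zero elsewhere. Then $v=v'+uv'$, so $g$ fixes $v'\in\F^I$. This is impossible, as the action on $\F^I$ is simply transitive.

Hence there is a coset $w\Sigma$ fixed by $u$ with $v(w\Sigma)=1$. The element $\sigma:=w^{-1}uw$ lies in $\Sigma$ and $\sigma^2=1$, so $\varphi(\sigma)=1$. By \eqref{eq: action}, for every $f\in X^I$ we have
$$(gf)(w)=\iota f(u^{-1}w)=\iota f(w\sigma^{-1})=\iota f(w)\neq f(w).$$
So $g$ has no fixed points.

For the second statement we may consider the factor indexed by the trivial coset, with representative $1$. Its stabilizer consists of the elements $(v,\sigma)\in G$ with $\sigma\in\Sigma$, and such an element acts on the factor as $\iota^{v(\Sigma)}\varphi(\sigma)\in H$. Every $\sigma\in\Sigma$ occurs and $\varphi(\Sigma)=H$, so it remains to see that $\iota$ is in the image. Take $\tau\in\widehat{\Sigma}\setminus\Sigma$. Then $p(e_\Sigma+e_{\tau\Sigma})=\xi+\tau\xi=0$. So $(e_\Sigma+e_{\tau\Sigma},1)$ belongs to $G$, and it acts on our factor as $\iota$.
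\endproof

\subsection{The invariants of the quotient}\label{subsec: invariants}

\begin{theorem}\label{thm: quotient}
Let $(X,H)$ be an admissible pair. Then $Z:=X^I/G$ is a manifold of Enriques type and
$$\mu(Z)=\mu(X,H).$$
The set $I$ can be taken arbitrarily large.
\end{theorem}

\proof
By Proposition \ref{prop: free}, $Z$ is a projective manifold. Lemma \ref{lemma: Kunneth} and \eqref{eq: order} give $\sum_p h^{p,0}(Z)=1$, so $Z$ has no holomorphic forms of positive degree. The same lemma gives $\mu(Z)=\mu(X,H)$. The statement on $I$ follows from Proposition \ref{prop: large stabilizer}.

It remains to prove that $G$ acts by $\pm1$ on the volume form of $X^I$, since then the square of this form descends to a trivialization of $K_Z^{\otimes 2}$. The group $\F^I$ has exponent two, so it acts by $\pm1$. We show that $U$ acts trivially.

Let $\chi:H\ra\C^*$ be the character by which $H$ acts on the volume form of $X$. Permutations of the factors preserve the volume form of $X^I$, so $u\in U$ multiplies it by
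$$\theta(u)=\prod_{i\in I}\chi\left(\varphi(\sigma_i(u))\right),$$
with the notation of \eqref{eq: sigma}. Let $\widehat{w}_k$ be representatives of $U/\widehat{\Sigma}$ and let $\tau_1,\dots,\tau_{|H|}\in\ker\varphi$ be representatives of $\widehat{\Sigma}/\Sigma$. We use the products $\widehat{w}_k\tau_l$ as representatives of $I$. If $u\widehat{w}_k=\widehat{w}_{k'}\widehat{\sigma}_k$ with $\widehat{\sigma}_k\in\widehat{\Sigma}$, then for $i=\widehat{w}_k\tau_l\Sigma$ we have $\sigma_i(u)=\tau_{l'}^{-1}\widehat{\sigma}_k\tau_l$ for some $l'$. Thus $\varphi(\sigma_i(u))=\varphi(\widehat{\sigma}_k)$ does not depend on $l$, and
$$\theta(u)=\prod_k\chi\left(\varphi(\widehat{\sigma}_k)\right)^{|H|}=1.$$
\endproof

\begin{rem}{\rm The variety $X/H$ is in general singular, and it is rational in the examples of Section \ref{subsec: K3}. Theorem \ref{thm: quotient} replaces it by a manifold without introducing exceptional divisors, and this is why the Picard number does not grow.}\end{rem}

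\section{Admissible pairs with one K\"ahler modulus}\label{sec: special cases}

We now construct, for every $b\geq 0$, an admissible pair $(X,H)$ such that $X$ is simply connected and $\mu(X,H)=(1,b)$.

\subsection{A double cover of $\PP^1\times\PP^1$}\label{subsec: K3}

We use a special member of Horikawa's family of K3 surfaces with an Enriques involution \cite{Horikawa}. Let $D\subset Q:=\PP^1\times\PP^1$ be the curve of bidegree $(4,4)$ defined by
$$F:=x_1^4y_1^4+x_1^4y_0^4+x_0^4y_1^4-x_0^4y_0^4.$$
Up to a constant, the partial derivatives of $F$ are
$$x_1^3(y_1^4+y_0^4),\quad x_0^3(y_1^4-y_0^4),\quad y_1^3(x_1^4+x_0^4),\quad y_0^3(x_1^4-x_0^4).$$
The first two have no common zero on $Q$ with $x_0x_1\neq0$, and the last two have no common zero with $x_0x_1=0$. So $D$ is smooth, and the double cover $S\ra Q$ branched along $D$ is a K3 surface. In affine coordinates it is
\begin{equation}\label{eq: K3}
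w^2=f(x,y):=x^4y^4+x^4+y^4-1.
\end{equation}
Let $\iota(x,y,w):=(-x,-y,-w)$. The induced involution of $Q$ fixes only the four points with $x,y\in\{0,\infty\}$. They do not lie on $D$ and, since $w$ has bidegree $(2,2)$, $\iota$ exchanges the two points over each of them. So $\iota$ has no fixed points.

Let $\ii:=\sqrt{-1}$ and let $\zeta_8$ be a primitive $8$-th root of unity. Since $f(1/x,\zeta_8y)=-f(x,y)/x^4$, the following maps send $(x,y,w)\in S$ to a point of $S$ and define automorphisms of $S$:
$$
\begin{array}{lll}
\kappa:(x,y,-w),& s:(y,x,w),& g_3:(\ii x,\ii y,w),\\[2pt]
g_2:(-x,y,w),& g_1:(\ii x,y,w),& g_0:(1/x,\ \zeta_8y,\ \ii w/x^2).
\end{array}
$$
We put $H_3:=\langle\kappa,s,g_3\rangle$ and $H_b:=\langle H_{b+1},g_b\rangle$ for $b=2,1,0$.

\begin{proposition}\label{prop: K3}
For $0\leq b\leq 3$ the pair $(S,H_b)$ is admissible and $\mu(S,H_b)=(1,b)$.
\end{proposition}

\proof
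The involution $\iota=\kappa g_3^2$ belongs to $H_b$ and commutes with the six generators. The group $H_b/\langle\kappa\rangle\subset\Aut(Q)$ is contained in $(\mathcal{D}\times\mathcal{D})\rtimes\mathfrak{S}_2$, where $\mathcal{D}$ is the dihedral group of order $16$ generated by $z\mapsto\zeta_8z$ and $z\mapsto1/z$. So $H_b$ is a finite $2$-group and the pair is admissible.

We have $H^2(S,\C)^\kappa=H^2(Q,\C)$, and $s$ exchanges the two rulings. Hence $H^2(S,\C)^{H_b}$ has dimension one.

The $\kappa$-invariant part of the direct image of $T_S$ is $T_Q(-\log D)$, see \cite[Proposition 4.1]{Pardini}. So $H^1(S,T_S)^\kappa=H^1(Q,T_Q(-\log D))$ and $H^0(Q,T_Q(-\log D))=0$. Since $H^1(Q,T_Q)=0$ and $H^1(Q,\of_Q)=0$, the sequence
$$0\ra T_Q(-\log D)\ra T_Q\ra\of_D(D)\ra0$$
gives an equivariant exact sequence
$$0\ra H^0(Q,T_Q)\ra H^0(Q,\of_Q(D))/\C\ra H^1(S,T_S)^\kappa\ra0.$$
Here $H^0(Q,\of_Q(D))$ is the space of the rational functions $h/f$, where $h$ is a polynomial of degree at most $4$ in each variable. Therefore
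\begin{equation}\label{eq: count K3}
\dim H^1(S,T_S)^{H_b}=\dim H^0(Q,\of_Q(D))^{H_b}-1-\dim H^0(Q,T_Q)^{H_b}.
\end{equation}

The vector fields on $Q$ invariant under $H_3$ are the multiples of $x\partial_x+y\partial_y$. This field is invariant under $g_2$ and $g_1$, but not under $g_0$. So the last dimension in \eqref{eq: count K3} is $1$ for $b\geq1$ and $0$ for $b=0$.

For $b\geq1$ the polynomial $f$ is invariant under $H_b$, and a basis of the invariant polynomials $h$ is
$$
\begin{array}{ll}
1,\ \ x^4y^4,\ \ x^4+y^4,\ \ x^2y^2,\ \ x^3y+xy^3&\mbox{for }b=3,\\
1,\ \ x^4y^4,\ \ x^4+y^4,\ \ x^2y^2&\mbox{for }b=2,\\
1,\ \ x^4y^4,\ \ x^4+y^4&\mbox{for }b=1.
\end{array}
$$
So \eqref{eq: count K3} gives $b$ in these cases. Finally, let $h=\alpha x^4y^4+\beta(x^4+y^4)+\gamma$. The function $h/f$ is invariant under $g_0$ if and only if $x^4h(1/x,\zeta_8y)=-h(x,y)$, that is
$$-\beta x^4y^4+\gamma x^4-\alpha y^4+\beta=-\alpha x^4y^4-\beta x^4-\beta y^4-\gamma.$$
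This means $\alpha=\beta=-\gamma$, so $h$ is a multiple of $f$. For $b=0$, \eqref{eq: count K3} gives $1-1-0=0$.
\endproof

\subsection{Intersections of diagonal quadrics}\label{subsec: quadrics}

An intersection of $2m+1$ quadrics in $\PP^{4m+1}$ can carry a fixed point free involution, as in the classical case $m=1$; cf.\ \cite{BNWS}. Quotients of diagonal Calabi--Yau complete intersections are also studied in \cite{BPS}. Here we need their deformations together with the action of certain monomial groups.

Let $m\geq2$, let $r\in\{2,4\}$ be a divisor of $2m$, let $\zeta$ be a primitive $r$-th root of unity and put $l:=4m/r$. For $j=1,\dots,l$ let $O_j:=\{j,\zeta j,\dots,\zeta^{r-1}j\}\subset\C$. We consider the subsets of $\PP^1$
$$\Lambda_+:=\{0\}\cup O_1\cup\dots\cup O_{l/2},\qquad\Lambda_-:=\{\infty\}\cup O_{l/2+1}\cup\dots\cup O_l,$$
each with $2m+1$ elements, and their union $\Lambda$.

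Let $W$ be the dual of the space of polynomials in one variable of degree at most $2m$. For $\lambda\in\C$ let $w_\lambda\in W$ be the evaluation at $\lambda$, and let $w_\infty$ be the coefficient of degree $2m$. Any $2m+1$ of these vectors form a basis of $W$. Let $V:=\C^\Lambda$, with basis $e_\lambda$ and coordinates $x_\lambda$. We define
$$q:V\ra W,\quad q(x):=\sum_{\lambda\in\Lambda}x_\lambda^2\,w_\lambda,\qquad X:=\{q=0\}\subset\PP(V)=\PP^{4m+1}.$$
Every point of $X$ has at least $2m+2$ non zero coordinates. This has two consequences. First, the differential of $q$ is surjective along $X$. So $X$ is a smooth intersection of $2m+1$ quadrics, and it is a simply connected Calabi--Yau manifold of dimension $2m\geq4$ with $b_2(X)=1$. Second, the involution $\iota$ which changes the sign of the coordinates indexed by $\Lambda_-$ has no fixed points on $X$.

Let $\mathcal{M}\subset GL(V)$ be the $2$-group of the maps of the form $e_\lambda\mapsto\pm e_{\zeta^k\lambda}$, where $k\in\Z$ and the signs are arbitrary. We let such a map act on $W$ by the transpose of the substitution $z\mapsto\zeta^kz$. Since $\zeta^{2m}=1$, it sends $w_\lambda$ to $w_{\zeta^k\lambda}$ for all $\lambda\in\Lambda$, including $\lambda=\infty$. So $q$ is equivariant and $\mathcal{M}$ acts on $X$. The involution $\iota$ is central in $\mathcal{M}$.

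\begin{lemma}\label{lemma: deformations}
There is an $\mathcal{M}$-equivariant decomposition
$$H^1(X,T_X)=\Delta\oplus\bigoplus_{\{\lambda,\nu\}}T_{\lambda\nu},\qquad T_{\lambda\nu}:=\C x_\lambda x_\nu\otimes\left(W/\langle w_\lambda,w_\nu\rangle\right),$$
where the sum runs over the unordered pairs of distinct points of $\Lambda$. The sign changes act trivially on $\Delta$, and $\dim\Delta^{\mathcal{M}}=4m^2/r$.
\end{lemma}

\proof
The Euler sequence and the vanishing of $H^1(\of_X)$, $H^1(\of_X(1))$ and $H^2(\of_X)$ give $H^0(T_{\PP(V)}|_X)=\End(V)/\C$ and $H^1(T_{\PP(V)}|_X)=0$. The normal bundle of $X$ is $\of_X(2)\otimes W$, and its space of sections is $(\mathrm{Sym}^2V^*\otimes W)/\End(W)$. Moreover $H^0(T_X)\simeq H^{2m-1,0}(X)=0$. The normal bundle sequence thus gives the equivariant exact sequence
$$0\ra\C\ra\End(V)\oplus\End(W)\ra\mathrm{Sym}^2V^*\otimes W\ra H^1(X,T_X)\ra0,$$
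in which the second map is the infinitesimal action on $q$.

We decompose it under the group $\{\pm1\}^\Lambda$ of the sign changes. The non trivial characters which occur are those of the monomials $x_\lambda x_\nu$, $\lambda\neq\nu$, and they are pairwise distinct. For such a character, the eigenspace in $\End(V)$ is spanned by the two elementary matrices with indices $\lambda,\nu$. Its image is spanned by $x_\lambda x_\nu\otimes w_\lambda$ and $x_\lambda x_\nu\otimes w_\nu$, so the cokernel is $T_{\lambda\nu}$. The trivial character gives
$$0\ra\C\ra\C^\Lambda\oplus\End(W)\ra\C^\Lambda\otimes W\ra\Delta\ra0,$$
where now $\C^\Lambda$ is the permutation representation. In particular $\dim\Delta=4m^2$.

An element of $\mathcal{M}$ with $\zeta^k\neq1$ fixes only the points $0,\infty$ of $\Lambda$, so its trace on $\C^\Lambda$ is $2$. Its trace on $W$ is $1+\zeta^k+\dots+\zeta^{2mk}=1$, so its trace on $\End(W)$ is $1$ as well. Hence its trace on $\Delta$ is $2\cdot1-(2+1)+1=0$. The action on $\Delta$ factors through $\Z/r\Z$, and we conclude that $\dim\Delta^{\mathcal{M}}=4m^2/r$.
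\endproof

\begin{proposition}\label{prop: quadrics}
Let $c_1,\dots,c_l\in\{0,m-1,m\}$ and let $\delta\in\{0,1\}$. If $\delta=1$, assume that $r=2$ and $c_1=m$. Then there is a group $H\subset\Aut(X)$ such that $(X,H)$ is admissible and
$$\mu(X,H)=\left(1,\ \frac{4m^2}{r}+c_1+\dots+c_l+\delta(2m-1)\right).$$
\end{proposition}

\proof
We divide $\Lambda$ into blocks. If $c_j\neq0$, we divide $O_j$ into pairs $\{\lambda,-\lambda\}$. Each of the other points of $\Lambda$ is a block by itself. If $\delta=1$, we then merge the blocks $\{0\}$ and $O_1=\{1,-1\}$. Let $\mathcal{S}$ be the group of the sign changes which are constant on each block. Every block lies in $\Lambda_+$ or in $\Lambda_-$, so $\iota\in\mathcal{S}$.

Put $\epsilon_j:=-1$ if $c_j=m-1$ and $\epsilon_j:=1$ otherwise. Define $g\in\mathcal{M}$ by
$$g(e_j)=\epsilon_je_{\zeta j}\ \mbox{ for }j=1,\dots,l,\qquad g(e_\lambda)=e_{\zeta\lambda}\ \mbox{ for the other }\lambda\in\Lambda.$$
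The map $g$ permutes the blocks, so it normalizes $\mathcal{S}$. Its power $g^r$ is the sign change equal to $\epsilon_j$ on $O_j$ and to $1$ at $0$ and $\infty$. It belongs to $\mathcal{S}$, because $\epsilon_1=1$ when $\delta=1$. Let $H$ be the image of $\langle\mathcal{S},g\rangle$ in $\Aut(X)$. The pair $(X,H)$ is admissible, and $H^2(X,\C)^H$ is spanned by the hyperplane class.

By Lemma \ref{lemma: deformations}, $H^1(X,T_X)^{\mathcal{S}}$ is the sum of $\Delta$ and of the spaces $T_{\lambda\nu}$ such that $\lambda$ and $\nu$ lie in the same block. The space $\Delta$ contributes $4m^2/r$ to the dimension of the $g$-invariants. The other summands are grouped in orbits under $g$, of two kinds.
\begin{itemize}
\item If $c_j\neq0$, the pairs $\{\lambda,-\lambda\}\subset O_j$ form one orbit, and the stabilizer of such a pair is generated by $g^{r/2}$. This element acts on $W$ as an involution of trace $1$ and exchanges $w_\lambda$ and $w_{-\lambda}$. So it has trace $1$ on $W/\langle w_\lambda,w_{-\lambda}\rangle$, which has dimension $2m-1$, and its eigenspaces there for $1$ and $-1$ have dimensions $m$ and $m-1$. It multiplies $x_\lambda x_{-\lambda}$ by $\epsilon_j$. Hence this orbit contributes $c_j$.
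\item If $\delta=1$, the pairs $\{0,1\}$ and $\{0,-1\}$ form one more orbit. Their stabilizer is generated by $g^2\in\mathcal{S}$, so this orbit contributes $2m-1$.
\end{itemize}
The sum of these contributions is the number in the statement.
\endproof

\begin{corollary}\label{cor: all b}
For every $b\geq0$ there is an admissible pair $(X,H)$ such that $X$ is simply connected and $\mu(X,H)=(1,b)$.
\end{corollary}

\proof
For $b\leq3$ this is Proposition \ref{prop: K3}. For the other values we use Proposition \ref{prop: quadrics}. The choice $m=2$, $r=4$, $\delta=0$ gives $b=4+c_1+c_2$ with $c_1,c_2\in\{0,1,2\}$, hence all the values $4\leq b\leq8$.

Let now $r=2$ and $\delta=0$, so that $l=2m$. If exactly $k$ of the numbers $c_j$ are not zero, their sum can be any integer in $[k(m-1),km]$. For $k\geq m-2$ there is no gap between this interval and the next one. Letting $k$ run from $m-2$ to $2m$, we obtain all the integers $b$ such that
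$$3m^2-3m+2\leq b\leq4m^2.$$
For $m=2,3,4$ these intervals are $[8,16]$, $[20,36]$ and $[38,64]$. For $m\geq4$ there is no gap between the intervals for $m$ and for $m+1$, because $3m^2+3m+2\leq4m^2+1$.

Only $b=17,18,19$ and $37$ are left, and for these we take $r=2$ and $\delta=1$. With $m=2$ and $(c_j)=(2,2,2,c)$ we get $b=17+c$ for $c=0,1,2$. With $m=3$ and $(c_j)=(3,3,3,3,2,0)$ we get $b=18+14+5=37$.
\endproof

The choices for small $b$ are listed in the Appendix.

\section{The Calabi--Yau manifolds $Y_{a,b}$}\label{sec: main}

\subsection{The construction}

\begin{theorem}\label{thm: main}
Let $a\geq1$ and $b\geq0$ be integers. For infinitely many $n$ there is a Calabi--Yau manifold $Y_{a,b}$ of dimension $n$, whose fundamental group is a finite $2$-group, such that
$$h^{1,1}(Y_{a,b})=a,\qquad h^{n-1,1}(Y_{a,b})=b.$$
\end{theorem}

\proof
By Corollary \ref{cor: all b} and Theorem \ref{thm: quotient}, for every $c\geq0$ there are manifolds $Z_c$ of Enriques type, of arbitrarily large dimension, with $\mu(Z_c)=(1,c)$. By \eqref{eq: additive}, the manifold $Z:=Z_b\times Z_0^{a-1}$ is of Enriques type and $\mu(Z)=(a,b)$. Let $Y_{a,b}:=\widetilde{Z}^4/Q_8$ be the Calabi--Yau manifold given by Proposition \ref{prop: quaternion}. Its dimension is $n=4\dim Z\geq8$, and $(h^{1,1},h^{n-1,1})=\mu(Y_{a,b})=(a,b)$.

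Each $Z_c$ is a free quotient of a simply connected manifold by a finite $2$-group. So $\pi_1(Z)$ and its subgroup $\pi_1(\widetilde{Z})$ are finite $2$-groups. The group $\pi_1(Y_{a,b})$ is an extension of $Q_8$ by $\pi_1(\widetilde{Z})^4$, so it is a finite $2$-group too.
\endproof

For $(a,b)=(1,0)$ only the pair $(S,H_0)$ is used, and we obtain the following.

\begin{corollary}\label{cor: rigid}
There is a Calabi--Yau manifold $Y$ with Picard number one and $H^1(Y,T_Y)=0$. Its universal cover is a power of the K3 surface \eqref{eq: K3}.
\end{corollary}

\subsection{Remarks on holonomy and dimension}

\begin{rem}{\rm Although the universal cover of $Y_{1,b}$ is a product, the holonomy representation of a Ricci-flat K\"ahler metric on $Y_{1,b}$ is irreducible. Indeed, a parallel orthogonal splitting of the holomorphic tangent bundle would split the K\"ahler form into two linearly independent parallel forms of type $(1,1)$, against $h^{1,1}=1$. On the other hand the restricted holonomy group is a product of copies of a smaller special unitary group. So Theorem \ref{thm: main} says nothing about manifolds with holonomy equal to $SU(n)$.}\end{rem}

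\begin{rem}{\rm We have made no attempt to minimize the dimension, and Proposition \ref{prop: large stabilizer} produces very large groups. Theorem \ref{thm: main} cannot be expected to hold with $n=3$: according to the recent preprint \cite{Xu}, the Hodge numbers of Calabi--Yau threefolds are bounded. We do not know the smallest dimension in which the pair $(1,0)$ occurs.}\end{rem}

\section{Appendix: admissible pairs for small values of $b$}\label{Appendix}

For $b\leq3$, an admissible pair with $\mu(X,H)=(1,b)$ is the pair $(S,H_b)$ of Section \ref{subsec: K3}. For $4\leq b\leq19$ one can take $m=2$ in Proposition \ref{prop: quadrics}, so that $X$ is an intersection of five quadrics in $\PP^9$, with the following data:
$$
\begin{array}{cc}
\begin{array}{||c|c|c|c||}
\hline
b&r&\delta&(c_j)\\ \hline
4&4&0&(0,0)\\ \hline
5&4&0&(1,0)\\ \hline
6&4&0&(2,0)\\ \hline
7&4&0&(2,1)\\ \hline
8&2&0&(0,0,0,0)\\ \hline
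9&2&0&(1,0,0,0)\\ \hline
10&2&0&(2,0,0,0)\\ \hline
11&2&0&(2,1,0,0)\\ \hline
\end{array}
&
\begin{array}{||c|c|c|c||}
\hline
b&r&\delta&(c_j)\\ \hline
12&2&0&(2,2,0,0)\\ \hline
13&2&0&(2,2,1,0)\\ \hline
14&2&0&(2,2,2,0)\\ \hline
15&2&0&(2,2,2,1)\\ \hline
16&2&0&(2,2,2,2)\\ \hline
17&2&1&(2,2,2,0)\\ \hline
18&2&1&(2,2,2,1)\\ \hline
19&2&1&(2,2,2,2)\\ \hline
\end{array}
\end{array}
$$

\end{document}
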